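\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\W}{\mathbf W}
\newcommand{\cW}{\mathcal W}
\newcommand{\PP}{\mathbf P}
\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbf R}
\newcommand{\F}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newenvironment{stat}[1]{\par\medskip\noindent\textbf{#1 : }\itshape}{\par\medskip}
\newenvironment{pf}[1][Proof]{\par\noindent\textbf{#1 : }}{\hfill$\Box$\par\medskip}
\numberwithin{equation}{section}
\title{Penalizations of Brownian motion by its local times,\\ without domination}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\noindent\textbf{Abstract : } We weight Wiener measure by a functional $F$ of the local times at time $t$. Najnudel proved that, under a domination condition, these measures tend to a transient law built from a $\sigma$-finite measure $I$. We show that if $F$ is bounded and involves a bounded set of levels, the condition $I(F)>0$ alone gives a limit: Najnudel's law if $I(F)<\infty$, and Wiener measure otherwise. For a much larger class, which contains Najnudel's, we give a necessary and sufficient condition for convergence and find all the limits. They are the mixtures of Wiener measure and one of these transient laws. Examples show that the thresholds in our hypotheses are sharp.

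\section*{Introduction}

Let $\W$ be Wiener measure, $X$ the canonical process, $(\F_s)$ its filtration and $L_t=(L_t^y)_{y\in\R}$ its local times. For a nonnegative functional $F$ we put
$$z_t(F)=\sqrt{2\pi t}\,\W[F(L_t)],\qquad \W_t^F=\frac{F(L_t)}{\W[F(L_t)]}\cdot\W .$$
We say that $\W^F_t$ converges to $\Q$ if $\W_t^F(\Lambda)\to\Q(\Lambda)$, as $t\to\infty$, for all $s\ge0$ and $\Lambda\in\F_s$.

Roynette, Vallois and Yor \cite{RVY} obtained such limits for several explicit weights. Najnudel \cite{N} treated a general $F$, assumed to be a sum of terms, each dominated by means of a decreasing integrable function of the minimum of the local times on an interval. Najnudel, Roynette and Yor \cite{NRY} then constructed a $\sigma$-finite measure on paths which governs these limits. Their general theorem, extended to diffusions in \cite{NN}, allows path-dependent weights, but these must decrease in time and have an integrable limit. Multiplicative weights are studied in \cite{Y}. In these general theorems the limit is transient. In the other direction, Benjamini and Berestycki \cite{BB} showed that conditioning on $\{L_t^0\le f(t)\}$ gives back Wiener measure whenever $f(t)\to\infty$.

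We prove that these two behaviours and their mixtures are the only possible ones for a bounded $F$ with $\liminf z_t(F)>0$, and we determine when each occurs. No monotonicity or integrability is assumed. Subexponential growth of $F$ is allowed. The classification fails if $F$ may grow at any exponential rate, or if $z_t(F)$ may tend to zero, however slowly.

The results are stated at the end of Section 1, and Section 2 collects some estimates. We then split the penalized measure according to the size of $L_t^0$. Section 3 shows that the part where $L_t^0$ is large looks like Wiener measure, and Section 4 identifies the limits of the other part. Section 5 gives conditions for $z_t(F)\to I(F)$, and the theorems are proved in Section 6. Section 7 contains examples. The first one conditions the local times at $k$ levels to be nearly equal, and its limit is transient exactly when $k\ge4$.

\section{Notations and statement of the main theorems}

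We write $Y=(Y^y)_{y\in\R}$ for an element of $\mathcal C(\R,\R_+)$, and $\Sigma_c(Y)$, $\sigma_c(Y)$ for its maximum and minimum on $[-c,c]$. A \emph{functional} is a Borel map from $\mathcal C(\R,\R_+)$ to $\R_+$. It is \emph{local} if it depends only on the restriction of $Y$ to some interval $[-c,c]$. Since $\int L_t^y\,dy=t$, a general functional may depend on $t$ in an arbitrary way.

Let $T_a$ be the hitting time of $a$, $\tau_l=\inf\{t:L_t^0\ge l\}$, and $g$ the last zero of $X$. For a signed measure $\mu$, we denote by $\|\mu\|_s$ the total variation of its restriction to $\F_s$. The letters $C$ and $\gamma$ denote positive universal constants, and $C$ may change from line to line.

For $l\ge0$ and $a\in[-\infty,\infty]$, let $P_{l,a}$ be the law under which $Y^0=l$ and the two halves of $Y$, read away from $0$, are independent squared Bessel processes, of dimension $2$ between $0$ and $a$ and of dimension $0$ elsewhere. Put $P_{l,\pm}=P_{l,\pm\infty}$. Let $\PP_l$ be the law of a Brownian motion run until $\tau_l$ and followed by an independent BES(3) process with a fair random sign. We define
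$$I=\int_0^\infty(P_{l,+}+P_{l,-})\,dl,\qquad \cW=2\int_0^\infty\PP_l\,dl,\qquad \cW_K=2\int_0^K\PP_l\,dl .$$
Thus $\cW_K$ is the restriction of $\cW$ to $\{L_\infty^0\le K\}$. By the Ray--Knight theorems \cite{RY}, $L_g$ and $L_\infty$ have laws $P_{l,0}$ and $\frac12(P_{l,+}+P_{l,-})$ under $\PP_l$. Hence $I$ is the image of $\cW$ by $L_\infty$.

The measure $\cW$ is twice that of \cite{NRY}. Let $\cW^{(x)}$ be its translate by $x$. We use two known properties:
\begin{align}
\cW[\Gamma_t;\,g<t]&=2\,\W[\Gamma_t|X_t|],\label{last}\\
\cW[\Gamma_T\,H(X_{T+\cdot});\,T<\infty]&=\W\big[\Gamma_T\,\cW^{(X_T)}[H]\big].\label{markov}
\end{align}
Here $T$ is a constant or some $T_a$, the variables $\Gamma_t,\Gamma_T\ge0$ are $\F_t$- and $\F_T$-measurable, and $H\ge0$. The first identity is in \cite[Theorem 1.1.6]{NRY}. For the second, Theorems 1.1.1 and 1.1.2 there give $\cW^{(x)}=2\varphi(x)e^{L_\infty^0/2}\cdot\Pi_x$, where $\varphi(x)=2+|x|$ and $\Pi_x$ is the diffusion with density $\varphi(X_t)e^{-L_t^0/2}/\varphi(x)$ with respect to Brownian motion from $x$. One then applies the strong Markov property of this diffusion.

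Put $G^{Z,x}(Y)=G((Z^y+Y^{y-x})_{y\in\R})$. By (\ref{markov}),
$$\cW[\one_\Lambda G(L_\infty)]=\W[\one_\Lambda\,I(G^{L_s,X_s})],\qquad\Lambda\in\F_s .$$
So, for $0<I(G)<\infty$, the probability $\W_\infty^G=G(L_\infty)\cdot\cW/I(G)$ is the limit measure of \cite{N}. Under it, $|X_t|\to\infty$. For $I(G)\le1$ we also consider the mixture
$$\Q^G=G(L_\infty)\cdot\cW+(1-I(G))\,\W .$$

The theorem of \cite{N} states that $\W_t^F\to\W^F_\infty$ if $I(F)>0$ and the following condition holds. (Locality is stated there for $|H_k|$, and used for $H_k$.)

\medskip\noindent(N)\quad $F=\sum_kH_k$ pointwise, where $H_k$ is real valued and depends only on the levels in $[-c_k,c_k]$, $c_k\ge1$, and, for some $n\geq0$ and decreasing functions $h_k$,
$$|H_k|\le\Big(\frac{\Sigma_{c_k}+c_k}{\sigma_{c_k}+c_k}\Big)^nh_k(\sigma_{c_k}),\qquad\sum_k\Big(c_kh_k(0)+\int_0^\infty h_k\Big)<\infty .$$

We work instead with the following notions.

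\begin{stat}{Definition 1 (continuity at infinity)}
$F$ is regular if $F(L_t)\to F(L_\infty)$ in $\cW_K$-measure for every $K$.
\end{stat}

The function $L_t$ has compact support, while $I$-almost no function does, so some link of this kind is needed to compare $z_t(F)$ with $I(F)$. Local functionals are regular. So are those which are continuous along increasing, locally uniformly convergent sequences.

\begin{stat}{Definition 2 (growth)}
$F$ is subexponential if, for some $c>0$, $Fe^{-\eps\Sigma_c}$ is bounded for every $\eps>0$. It is tempered if $0<z_t(F)<\infty$ for large $t$ and, for every $\eps>0$,
$$\lim_{M\to\infty}\limsup_{t\to\infty}\W_t^F\big(F(L_t)>Mz_t(F)e^{\eps L_t^0}\big)=0 .$$
\end{stat}

Corollary 2.4 will show that a subexponential functional, for example a bounded one, is tempered as soon as $\liminf z_t(F)>0$.

Finally, if $R$ is a BES(3) process from $0$ and $0\le a<1$, put
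$$r_a(x)=\frac1{\sqrt{1-a}}\int_0^1e^{-v^2x^2/(2(1-a))}\,dv,\qquad d(a)=\mathbf E|r_a(R_a)-1| .$$
Then $d(0)=0$, and $d(a)>0$ for $a>0$.

\begin{stat}{Theorem 1}
Let $F$ be regular, with $0<I(F)\le\infty$. Then $\liminf z_t(F)\ge I(F)$.

1) Suppose that $F$ is subexponential or, more generally, tempered. If $I(F)=\infty$, then $\|\W_t^F-\W\|_s\to0$ for all $s$. If $I(F)<\infty$, then for all $s$,
$$\Big\|\W_t^F-\frac{I(F)}{z_t(F)}\,\W_\infty^F-\Big(1-\frac{I(F)}{z_t(F)}\Big)\W\Big\|_s\longrightarrow0 .$$
In this case $\W_t^F$ converges if and only if $z_t(F)$ has a limit in $(0,\infty]$, and it converges to $\W_\infty^F$ if and only if $z_t(F)\to I(F)$.

2) If $z_t(F)\to I(F)<\infty$, then $F$ is tempered, and
$$\|\W_t^F-\W_\infty^F\|_{s(t)}\longrightarrow d(a)\qquad\text{whenever }s(t)/t\to a\in[0,1).$$
Hence convergence in total variation holds on $\F_{s(t)}$ if and only if $s(t)=o(t)$.

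3) One has $z_t(F)\to I(F)$ in each of the following cases, with $I(F)<\infty$ in the last two:

a) $F$ is local and subexponential;

b) $\PP_l[F(L_t)^4;\,g<t]^{1/4}\le m(l)$ for all $l,t>0$, with $m$ integrable on $\R_+$;

c) $F\le F'$, where $F'$ is regular and $z_t(F')\to I(F')<\infty$.

\noindent Moreover, every functional satisfying {\rm(N)} is regular and satisfies b).
\end{stat}

Parts 2) and 3) contain the theorem of \cite{N}, with a stronger mode of convergence. Parts 1) and 3) remove the domination condition for local functionals:

\begin{stat}{Corollary 1}
Let $F$ be local and subexponential, with $I(F)>0$. Then $\W_t^F$ converges, in total variation on every $\F_s$. The limit is $\W_\infty^F$ if $I(F)<\infty$, and $\W$ if $I(F)=\infty$.
\end{stat}

Regularity can be dropped as well. Let $\mathcal Q$ be the set of finite positive measures $q$ on $\R$ with finite support and $q(\{0\})\ge1$, and write $\langle q,Y\rangle=\int Y^yq(dy)$.

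\begin{stat}{Theorem 2}
1) If $F$ is tempered, every sequence $t_n\to\infty$ has a subsequence along which $\W_t^F$ converges to $\Q^G$, for some functional $G$ with $I(G)\le1$.

2) If $F$ is tempered, $\W_t^F$ converges if and only if $\W_t^F[e^{-\langle q,L_t\rangle}]$ has a limit for every $q\in\mathcal Q$. The limit measure is then $\Q^G$, where $G$ is determined $I$-a.e.\ by
$$I\big(Ge^{-\langle q,\cdot\rangle}\big)=\lim_{t\to\infty}\W_t^F\big[e^{-\langle q,L_t\rangle}\big],\qquad q\in\mathcal Q .$$

3) Every $\Q^G$ with $I(G)\le1$ is the limit of $\W_t^F$ for some tempered $F$.
\end{stat}

When $z_t(F)$ is large, there is a bound which holds for all bounded functionals at once.

\begin{stat}{Theorem 3}
If $0\le F\le1$, $0<s\le t$ and $z_t(F)>0$, then
$$\|\W_t^F-\W\|_s\le C\,\Big(\frac{\sqrt s}{z_t(F)}\Big)^{1/2}.$$
The exponent $1/2$ cannot be increased.
\end{stat}

\noindent\textbf{Remark 1.1 : } In particular, conditioning on any event of $\sigma(L_t)$ whose probability is much larger than $\sqrt{s/t}$ has no visible effect up to time $s$. This contains the result of \cite{BB} quoted above.

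\section{A change of measure and some estimates}

We transfer the problem to $\cW$ by a form of Imhof's relation \cite{Im}. Put
$$\rho_t=\frac{\sqrt{\pi t/2}}{|X_t|}\,\one_{g<t}.$$
By (\ref{last}), for every $\F_t$-measurable $\Gamma\ge0$,
\begin{equation}\label{imhof}
\sqrt{2\pi t}\,\W[\Gamma]=\cW[\Gamma\rho_t].
\end{equation}
We shall often use that $L_t^0=L_\infty^0$ on $\{\rho_t>0\}$.

\begin{stat}{Lemma 2.1}
For every measurable $H\ge0$ and all $t,K>0$,
\begin{equation}\label{holder}
\cW[H\rho_t]\le4\int_0^\infty\PP_l[H^3]^{1/3}dl,\qquad\cW_K[H\rho_t]\le4K^{2/3}\,\cW_K[H^3]^{1/3}.
\end{equation}
\end{stat}
\begin{pf}
Under $\W$, the pair $(L_t^0,|X_t|)$ has density $\sqrt{2/(\pi t^3)}\,(l+x)e^{-(l+x)^2/2t}$. By (\ref{imhof}), for almost every $l$ and with $v=l/\sqrt t$,
$$\PP_l[\rho_t^{3/2}]=\Big(\frac\pi2\Big)^{1/4}\int_0^\infty\frac{(v+u)e^{-(v+u)^2/2}}{\sqrt u}\,du\le\Big(\frac\pi2\Big)^{1/4}(2e^{-1/2}+1)<2^{3/2},$$
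where the integral was split at $u=1$. Both bounds follow from H\"older's inequality.
\end{pf}

\begin{stat}{Proposition 2.2}
Let $t\to\infty$, possibly along a sequence, and let $s(t)/t\to a\in[0,1)$. If the variables $H_t\ge0$ are uniformly bounded and tend to $H$ in $\cW_K$-measure, then
$$\|(H_t\rho_t-H)\cdot\cW_K\|_{s(t)}\longrightarrow d(a)\,\cW_K[H].$$
In particular, $\cW_K[H_t\rho_t]\to\cW_K[H]$.
\end{stat}
\begin{pf}
The norm increases with $s$ and $d(0)=0$, so we may assume $s(t)\to\infty$. By (\ref{holder}) we may take $H_t=H$, and both sides are then continuous in $H\in L^3(\cW_K)$, uniformly in $t$. By martingale convergence and the finiteness of $g$, it is enough to treat $H=\Gamma\one_{g<u}$, with $\Gamma\ge0$ bounded and $\F_u$-measurable.

Put $\Gamma'=\Gamma\one_{L_u^0\le K}$ and $\nu=H\cdot\cW_K=\Gamma'\one_{g<u}\cdot\cW$. Let $u\le s<t$. A Brownian motion started at $x$ avoids $0$ during a time $t-s$ with probability $2|x|\,r_{s/t}(|x|/\sqrt t)/\sqrt{2\pi t}$. Hence (\ref{imhof}), the Markov property and (\ref{last}) give, for $\Lambda\in\F_s$,
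$$\nu[\one_\Lambda\rho_t]=\sqrt{2\pi t}\,\W\big[\Gamma'\one_\Lambda;\,X\ne0\text{ on }[u,t]\big]=\nu\big[\one_\Lambda\,r_{s/t}(|X_s|/\sqrt t)\big].$$
The norm is therefore $\nu\big[\,|r_{s/t}(|X_s|/\sqrt t)-1|\,\big]$. By (\ref{last}) again, $|X_{u+\cdot}|$ is a BES(3) process under the finite measure $\nu$. So $|X_{s(t)}|/\sqrt t$ tends in law to $R_a$. The result follows, as $r_b(x)$ is bounded and jointly continuous for $b$ near $a$.
\end{pf}

The next lemma is a variant of \cite[Lemma 3]{N}. For a given $c>0$, let $E_l$ be the set of $Y$ such that $l/2\le Y\le2l$ on $[-c,c]$.

\begin{stat}{Lemma 2.3}
For all $l\ge0$, $c>0$ and $a\in[-\infty,\infty]$,
\begin{equation}\label{besq}
P_{l,a}(Y\notin E_l)\le Ce^{-\gamma l/c},\qquad P_{l,a}\big[e^{\gamma(\Sigma_c-2l)/c}\big]\le C.
\end{equation}
Moreover, for $0<\eps\le\gamma/(12c)$, $M\ge0$ and $t>0$,
\begin{align}
\sqrt{2\pi t}\,\W\big[e^{\eps\Sigma_c(L_t)};\,\Sigma_c(L_t)>4L_t^0+M\big]&\le Cc\,e^{-\gamma M/(6c)},\label{osc}\\
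\W\big[e^{\eps\Sigma_c(L_t)}\big]&\le2e^{8\eps^2t}+Cc/\sqrt t.\label{mom}
\end{align}
\end{stat}
\begin{pf}
For the first bound we may assume $l\ge4c$. On each side of $0$, up to distance $c$, the process $Y-l$ is the sum of a drift lying in $[0,2c]$ and a martingale. Until $Y$ leaves $[l/2,2l]$, the bracket of this martingale is at most $8lc$, and an exit requires it to reach $l/2$ in absolute value. This has probability at most $2e^{-l/(64c)}$.

By comparison, each half of $Y$ is dominated by a BESQ(2) process from $l$, hence by $2l+2|\beta|^2$, where $\beta$ is a planar Brownian motion from $0$. This gives the second bound.

On $\{\Sigma_c>4l+M\}$ we have $\Sigma_c\le2(\Sigma_c-2l)$, so that
$$e^{3\eps\Sigma_c}\le e^{\gamma(\Sigma_c-2l)/(2c)}\le e^{\gamma(\Sigma_c-2l)/c}\,e^{-\gamma(2l+M)/(2c)}.$$
Since $L_t\le L_\infty$, (\ref{osc}) follows from (\ref{imhof}), (\ref{holder}) and (\ref{besq}). Finally (\ref{mom}) follows from the case $M=0$, because $L_t^0$ has the law of $|X_t|$.
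\end{pf}

\begin{stat}{Corollary 2.4}
If $F$ is subexponential and $\liminf z_t(F)>0$, then $F$ is tempered.
\end{stat}
\begin{pf}
By (\ref{mom}), $z_t(F)$ is finite. By (\ref{osc}), the $\W_t^F$-probability of $\{\Sigma_c(L_t)>4L_t^0+M\}$ tends to $0$ as $M\to\infty$, uniformly in large $t$. Outside this event, $F(L_t)e^{-\eps L_t^0}/z_t(F)$ is bounded, uniformly in large $t$.
\end{pf}

From now on, when $0<z_t(F)<\infty$, we write
$$D_t=F(L_t)/z_t(F),\qquad \mu_t=D_t\rho_t\cdot\cW .$$
By (\ref{imhof}), $\mu_t$ is a probability measure which agrees with $\W_t^F$ on $\F_t$.

\section{The paths with a large local time at zero}

Local times do not record the order of the excursions. We use this by permuting blocks of excursions, as in the de Finetti theorem of Diaconis and Freedman \cite{DF}.

Let $\mathcal S$ be the $\sigma$-field generated by $L_g$ and $(X_{g+u})_{u\ge0}$. Since $g=\int L_g^y\,dy$, the density $D_t\rho_t$ is $\mathcal S$-measurable. So is $L_\infty^0$, and hence $\cW$ is $\sigma$-finite on $\mathcal S$. For $\Lambda\in\F_s$, put
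$$\Delta_\Lambda=\cW[\one_\Lambda\,|\,\mathcal S]-\W(\Lambda).$$
As $\mathcal S$ is countably generated, $\Delta_\Lambda$ is a version of $\PP_l(\Lambda\,|\,\mathcal S)-\W(\Lambda)$ for almost every $l$.

\begin{stat}{Proposition 3.1}
Let $s>0$ and $\Lambda\in\F_s$. For almost every $l$ and all $\eta>0$,
$$\PP_l(|\Delta_\Lambda|>\eta)\le2\exp(-\gamma\eta^2l/\sqrt s).$$
\end{stat}
\begin{pf}
We use the norm $\|\xi\|_\psi=\inf\{u>0:\PP_l[e^{\xi^2/u^2}]\le2\}$. Conditional expectations contract it, and $\|\one_A\|_\psi^{-2}=\log(1+1/\PP_l(A))$. For independent centered variables, $\|\sum\xi_i\|_\psi^2\le C\sum\|\xi_i\|_\psi^2$ \cite[Proposition 2.6.1]{V}. By Markov's inequality it suffices to prove
\begin{equation}\label{psi}
\|\Delta_\Lambda\|_\psi\le C(\sqrt s/l)^{1/2}.
\end{equation}
Since $|\Delta_\Lambda|\le1$, we may assume $l\ge\sqrt s$.

Put $b_{-1}=0$ and $b_k=2^k\sqrt s$ for $k\ge0$, and let $b_j\le l<b_{j+1}$. Split $\Lambda$ into the events
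$$\Lambda_k=\Lambda\cap\{b_{k-1}\le L_s^0<b_k\}\quad(0\le k\le j),\qquad\Lambda_{j+1}=\Lambda\cap\{L_s^0\ge b_j\}.$$
The path up to $\tau_{b_j}$ has the same law under $\PP_l$ and $\W$. Under either measure, $\Lambda_k$ thus has probability at most $\W(L_s^0\ge b_{k-1})\le e^{-b_{k-1}^2/2s}$. It follows that
$$\|\one_{\Lambda_k}-\W(\Lambda_k)\|_\psi\le C2^{-k},\qquad0\le k\le j+1 .$$
In particular, $\|\Delta_{\Lambda_{j+1}}\|_\psi\le C\sqrt s/l$.

Now fix $k\le j$ and let $N=\lfloor l/b_k\rfloor\ge l/(2b_k)$. For $1\le i\le N$, let $\omega_i$ be the piece of path between $\tau_{(i-1)b_k}$ and $\tau_{ib_k}$. Under $\PP_l$ these pieces are independent and identically distributed, and they are independent of the rest of the path. Permuting them preserves $\PP_l$, $L_g$ and the path after $g$. Since $s<\tau_{b_k}$ on $\Lambda_k$, we can write $\one_{\Lambda_k}=\Phi(\omega_1)$, and this variable has mean $\W(\Lambda_k)$. Therefore
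$$\Delta_{\Lambda_k}=\PP_l\Big[\frac1N\sum_{i=1}^N\big(\Phi(\omega_i)-\W(\Lambda_k)\big)\,\Big|\,\mathcal S\Big].$$
Hence $\|\Delta_{\Lambda_k}\|_\psi\le C2^{-k}N^{-1/2}\le C2^{-k/2}(\sqrt s/l)^{1/2}$. Summing over $k$ gives (\ref{psi}).
\end{pf}

\begin{stat}{Corollary 3.2}
If $F$ is tempered, then for every $s>0$,
$$\lim_{K\to\infty}\limsup_{t\to\infty}\big\|\W_t^F(\,\cdot\,;L_t^0>K)-\W_t^F(L_t^0>K)\,\W\big\|_s=0 .$$
\end{stat}
\begin{pf}
For $t\ge s$, this signed measure gives to $\Lambda\in\F_s$ the mass $\mu_t[\Delta_\Lambda;\,L_\infty^0>K]$, because $D_t\rho_t$ is $\mathcal S$-measurable. Fix $\eta>0$ and take $\eps=\gamma\eta^2/(6\sqrt s)$. By (\ref{holder}) and Proposition 3.1, the absolute value of this mass is at most
$$\eta+\W_t^F\big(D_t>Me^{\eps L_t^0}\big)+4M\int_K^\infty e^{\eps l}\big(2e^{-6\eps l}\big)^{1/3}dl .$$
The bound does not depend on $\Lambda$. Let $t$, $K$ and $M$ tend to infinity in this order, and then let $\eta\to0$.
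\end{pf}

\section{The paths with a bounded local time at zero}

On $\{L_\infty^0\le K\}$ we argue by weak compactness. The main point is that a limit density depends on the path only through $L_\infty$. A related question, for nearest-neighbour walks on trees, is solved in \cite{JLP}.

\begin{stat}{Proposition 4}
Let $F$ be tempered and $t_n\to\infty$. For every $K$, the sequence $D_{t_n}\rho_{t_n}$ is uniformly integrable under $\cW_K$. Along a subsequence, it converges weakly in all the spaces $L^1(\cW_K)$ to $G(L_\infty)$, for a functional $G$ with $I(G)\le1$.
\end{stat}
\begin{pf}
For every event $A$, (\ref{holder}) gives
$$\cW_K[D_t\rho_t;A]\le4Me^KK^{2/3}\,\cW_K(A)^{1/3}+\W_t^F\big(D_t>Me^{L_t^0}\big).$$
This proves uniform integrability. The Dunford--Pettis theorem and a diagonal argument give a weak limit $H\ge0$ with $\cW[H]\le1$.

It remains to see that $H$ is a function of $L_\infty$. The events $\Omega_\pm=\{X_t\to\pm\infty\}$ can be read on the support of $L_\infty$. By symmetry, it is therefore enough to work under the probability $P=K^{-1}\cW_K(\,\cdot\cap\Omega_+)$, with $K$ fixed.

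Let $c>0$. By (\ref{markov}) at $T_c$ and It\^o's excursion theory, under $\cW$ on $\Omega_+$ and given $L_\infty^c$, the path is built from four independent objects:
\begin{itemize}
\item the path up to $T_c$;
\item the point process $e^-$ of its later excursions below $c$, indexed by local time at $c$;
\item the point process $e^+$ of its finite excursions above $c$, indexed in the same way;
\item the final piece $c+R$, where $R$ is a BES(3) process.
\end{itemize}
Let $\mathcal A_c$ be generated by $L_\infty^c$ and the first two objects. Given $L_\infty^c$, it is independent of $(e^+,R)$. This remains true under $P$, since $\{L_\infty^0\le K\}\in\mathcal A_c$. Put
$$\mathcal L_c=\sigma(L_\infty^y,\ y\le c),\qquad\mathcal B_c=\mathcal L_c\vee\sigma(e^+,R).$$
As $\sigma(L_\infty^c)\subset\mathcal L_c\subset\mathcal A_c$, the $\sigma$-fields $\mathcal A_c$ and $\mathcal B_c$ are independent given $\mathcal L_c$.

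The last visit $g_c$ to $c$ equals $\int_{-\infty}^cL_\infty^y\,dy$ plus the total duration of $e^+$, so it is $\mathcal B_c$-measurable. On $\{g_c<t\}$ we have $g<t$ and $X_t=c+R_{t-g_c}$. On the same event, $L_t=L_\infty$ below $c$, while above $c$ the local times $L_t$ come from $e^+$ and from $R$ stopped at $t-g_c$. Thus $D_t\rho_t\one_{g_c<t}$ is $\mathcal B_c$-measurable. By uniform integrability, these variables also converge weakly to $H$. A closed subspace of $L^1(P)$ is weakly closed, so $H$ is $\mathcal B_c$-measurable up to null sets. Consequently,
$$P[H\,|\,\mathcal A_c]=P[H\,|\,\mathcal L_c].$$
Let $c\to\infty$. The left side tends to $H$ in $L^1(P)$, because $\mathcal A_c$ contains the path up to $T_c$. The right side is a function of $L_\infty$.
\end{pf}

\section{Asymptotics of the normalization $z_t(F)$}

We use the truncations $F^{[K]}=(F\wedge K)\one_{Y^0\le K}$.

\begin{stat}{Proposition 5.1}
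Let $F$ be regular. Then $\liminf z_t(F)\ge I(F)$. Moreover, $z_t(F)\to I(F)<\infty$ if and only if
\begin{equation}\label{U}
\lim_{K\to\infty}\limsup_{t\to\infty}z_t(F-F^{[K]})=0 .
\end{equation}
\end{stat}
\begin{pf}
By (\ref{imhof}) and Proposition 2.2, $z_t(F^{[K]})\to I(F^{[K]})<\infty$. Both claims follow, since $I(F^{[K]})$ increases to $I(F)$.
\end{pf}

\begin{stat}{Proposition 5.2}
If $F$ is local and subexponential, and $I(F)<\infty$, then {\rm(\ref{U})} holds.
\end{stat}
\begin{pf}
Choose one $c$ for both properties. Put
$$A(Y)=\int_{-c}^cY^y\,dy,\qquad U=\int_{-c}^cda\int_0^\infty P_{l,a}\,dl .$$

1) We first show that, for all $t>0$ and all functionals $\Phi$ of the levels in $[-c,c]$,
\begin{equation}\label{green}
\sqrt{2\pi t}\,\W[\Phi(L_t);\,2A(L_t)<t]\le\sqrt2\,I(\Phi)+\frac2{\sqrt t}\,U(\Phi).
\end{equation}
We take two facts from the proof of \cite[Proposition 2]{N}, which rests on \cite{BY,Le}. First, for every functional $\Psi$,
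$$\int_0^\infty\W[\Psi(L_t)]\,dt=\int_\R da\int_0^\infty P_{l,a}[\Psi]\,dl .$$
Second, under $P_{l,a}$ and given $Y$ on $[-c,c]$, the integral $\int_{|y|>c}Y^y\,dy$ is distributed as the Brownian hitting time of
$$b=(|a|-c)_++\tfrac12(Y^c+Y^{-c}).$$
For $b>0$ this time has density $p_b(u)=b(2\pi u^3)^{-1/2}e^{-b^2/2u}$. We apply the first fact to $\Psi=k(\int Y)\,\Phi\,\one_{2A<\int Y}$, with an arbitrary $k\ge0$. The case $b=0$ contributes nothing, and we get, for almost every $t$,
$$\W[\Phi(L_t);\,2A(L_t)<t]=\int_\R da\int_0^\infty P_{l,a}[\Phi\,p_b(t-A);\,2A<t]\,dl .$$
For $|a|\le c$ we use $p_b(u)\le(2\pi)^{-1/2}/u$. For $\pm a>c$, the laws $P_{l,a}$ and $P_{l,\pm}$ agree on $[-c,c]$, and we use $\int_0^\infty p_b(u)\,db=(2\pi u)^{-1/2}$. Since $t-A>t/2$, this gives (\ref{green}) for almost every $t$.

If $\Phi$ is bounded, continuous and zero for large $Y^0$, the right side of (\ref{green}) is continuous in $t$, and the left side is lower semicontinuous by Fatou's lemma. So (\ref{green}) holds for every $t$. For fixed $t$, both sides are Borel measures on $\mathcal C([-c,c],\R_+)$, finite on the open sets $\{Y^0<K\}$. The inequality therefore extends to all measurable $\Phi\ge0$.

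2) Next we show that $U(F)<\infty$. Let $0\le a\le c$ and $l>0$. By Girsanov's theorem, on the event that $Y>0$ on $[0,c]$, the law of $Y|_{[-c,c]}$ under $P_{l,a}$ has density
$$\Big(\frac{Y^a}{Y^c}\Big)^{1/2}\exp\Big(-\frac12\int_a^c\frac{dy}{Y^y}\Big)$$
with respect to its law under $P_{l,+}$. This density is at most $2$ on $E_l$. Outside $E_l$ we use $F\le C_\eps e^{\eps\Sigma_c}$, the Cauchy--Schwarz inequality and (\ref{besq}). For small $\eps$, we obtain
$$P_{l,a}[F]\le2P_{l,+}[F]+CC_\eps\,e^{2\eps l-\gamma l/(2c)},$$
which is integrable in $l$. The case $a<0$ is symmetric.

3) If $2A(L_t)\ge t$, then $\Sigma_c(L_t)\ge t/(4c)$. By (\ref{mom}),
$$\W[F(L_t);\,2A(L_t)\ge t]\le C_\eps e^{-\eps t/(4c)}\big(2e^{32\eps^2t}+Cc/\sqrt t\big),$$
which decays exponentially if $\eps$ is small enough. Taking $\Phi=F-F^{[K]}$ in (\ref{green}), we conclude that
$$\limsup_{t\to\infty}z_t(F-F^{[K]})\le\sqrt2\,I(F-F^{[K]}).$$
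The right side tends to $0$ as $K\to\infty$.
\end{pf}

\begin{stat}{Proposition 5.3}
Condition b) of Theorem 1 implies {\rm(\ref{U})}. Condition {\rm(N)} implies b) and regularity.
\end{stat}
\begin{pf}
We have $(F-K)_+^3\le\min(F^3,F^4/K)$. Under b), (\ref{holder}) therefore gives
$$z_t(F-F^{[K]})\le4\int_K^\infty m(l)\,dl+4\int_0^K\min\big(m(l),\,m(l)^{4/3}K^{-1/3}\big)\,dl .$$
This tends to $0$ by dominated convergence.

Assume (N), and apply Lemma 2.3 with $c=c_k$. For $g<t\le\infty$ we have $L_g\le L_t\le L_\infty$. If $L_g$ and $L_\infty$ both lie in $E_l$, then $|H_k(L_t)|\le4^nh_k(l/2)$. In all cases, $|H_k(L_t)|\le h_k(0)(1+\Sigma_{c_k}(L_\infty)/c_k)^n$. By (\ref{besq}) and the Cauchy--Schwarz inequality, for all $t\le\infty$,
$$\PP_l[H_k(L_t)^4;\,g<t]^{1/4}\le m_k(l):=4^nh_k(l/2)+C_nh_k(0)(1+l/c_k)^ne^{-\gamma l/(8c_k)},$$
where $C_n$ depends only on $n$. By (N), $\sum_k\int m_k<\infty$, so b) holds with $m=\sum_km_k$.

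The partial sums of $\sum H_k$ are local. The remainders satisfy
$$\cW\Big[\Big|\sum_{k>j}H_k(L_t)\Big|;\,g<t\Big]\le2\sum_{k>j}\int_0^\infty m_k$$
for all $t\le\infty$. Since $\cW_K(g\ge t)\to0$, $F$ is regular.
\end{pf}

\section{Proof of the main theorems}

\begin{pf}[Proof of Theorem 1]
The lower bound on $z_t(F)$ is in Proposition 5.1. With Corollary 2.4, it shows that $F$ is tempered if it is subexponential.

1) Let $t\to\infty$ along a sequence such that $1/z_t(F)$ has a limit $\beta$. Then $I(\beta F)\le1$, and $\beta=0$ if $I(F)=\infty$. By regularity, Proposition 2.2 applies to $H_t=D_t\wedge M$ and $H=(\beta F(L_\infty))\wedge M$. Since $F$ is tempered,
$$\lim_{M\to\infty}\limsup_{t\to\infty}\cW_K[(D_t-M)_+\rho_t]=0 .$$
We can thus remove the truncation, and obtain
$$\big\|\W_t^F(\,\cdot\,;L_t^0\le K)-\beta F(L_\infty)\cdot\cW_K\big\|_s\longrightarrow0 .$$
Letting $K\to\infty$ and using Corollary 3.2, we get $\|\W_t^F-\Q^{\beta F}\|_s\to0$. Every sequence of times has a subsequence of this kind, which proves the two limits stated in 1). The criteria follow because $\W_\infty^F\ne\W$.

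2) By Proposition 5.1, (\ref{U}) holds. Since $F\one_{F>2K}\le2(F-F^{[K]})$, $F$ is tempered. On $\F_t$, the two measures
$$z_t(F)\W_t^F-I(F)\W_\infty^F\qquad\text{and}\qquad\big((F(L_t)\wedge K)\rho_t-F(L_\infty)\wedge K\big)\cdot\cW_K$$
differ in total variation by at most $z_t(F-F^{[K]})+I(F-F^{[K]})$. By Proposition 2.2, the norm of the second one on $\F_{s(t)}$ tends to $d(a)I(F^{[K]})$. We let $K\to\infty$ and divide by $I(F)$. The last assertion follows because $\|\cdot\|_s$ increases with $s$.

3) Case a) follows from the lower bound if $I(F)=\infty$, and from Propositions 5.1 and 5.2 otherwise. Case b) and the statement on (N) follow from Propositions 5.1 and 5.3. In case c), $F-F^{[K]}\le F'-(F')^{[K]}$, so (\ref{U}) passes from $F'$ to $F$.
\end{pf}

\begin{pf}[Proof of Theorem 2]
1) Along the subsequence of Proposition 4, for $\Lambda\in\F_s$,
$$\W_t^F(\Lambda;\,L_t^0\le K)=\cW_K[\one_\Lambda D_t\rho_t]\longrightarrow\cW_K[\one_\Lambda G(L_\infty)].$$
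Letting $K\to\infty$ and using Corollary 3.2, we get $\W_t^F(\Lambda)\to\Q^G(\Lambda)$.

2) The measure $\Q^G$ determines $G$, since its restriction to $\{|X_t|\to\infty\}$ is $G(L_\infty)\cdot\cW$. So $\W_t^F$ converges if and only if all the functionals $G$ given by Proposition 4 agree $I$-a.e.

Let $q\in\mathcal Q$. Along the subsequence associated with $G$, uniform integrability and the convergence $L_t\to L_\infty$ give
$$\W_t^F\big[e^{-\langle q,L_t\rangle};\,L_t^0\le K\big]\longrightarrow\cW_K\big[G(L_\infty)e^{-\langle q,L_\infty\rangle}\big].$$
The event $\{L_t^0>K\}$ contributes at most $e^{-K}$. Hence $\W_t^F[e^{-\langle q,L_t\rangle}]\to I(Ge^{-\langle q,\cdot\rangle})$. These numbers are the finite-dimensional Laplace transforms of the finite measure $e^{-Y^0}G\cdot I$, so they also determine $G$. Thus the condition in 2) is again equivalent to the uniqueness of $G$.

3) By truncation and martingale convergence, there are bounded local functionals $G_n$, each vanishing for large $Y^0$, such that $I(|G_n-G|)\to0$. By Proposition 2.2 we can choose $t_n\ge n$, strictly increasing, such that for $t\ge t_n$ and all integers $0\le j\le n$,
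$$\big\|(G_n(L_t)\rho_t-G_n(L_\infty))\cdot\cW\big\|_n\le\frac1n,\qquad\big|z_t((G_n-j)_+)-I((G_n-j)_+)\big|\le\frac1n .$$
When $t=\int Y^y\,dy$ lies in $[t_n,t_{n+1})$, put
$$F(Y)=G_n(Y)+\frac{1-I(G)}{\sqrt{2\pi t}},$$
and put $F=G$ elsewhere. Then $z_t(F)\to1$ and $\W_t^F\to\Q^G$. On the $n$th interval we have $F\one_{F>2j+2}\le2(G_n-j)_+$. Hence
$$\limsup_{t\to\infty}\W_t^F(F(L_t)>2j+2)\le2I((G-j)_+).$$
This tends to $0$ as $j\to\infty$, so $F$ is tempered.
\end{pf}

\begin{pf}[Proof of Theorem 3]
For $\Lambda\in\F_s$ we have $\W_t^F(\Lambda)-\W(\Lambda)=\mu_t[\Delta_\Lambda]$. Since $D_t\le1/z_t(F)$, (\ref{holder}) and Proposition 3.1 give
$$\mu_t(|\Delta_\Lambda|>\eta)\le\frac\delta{\eta^2},\qquad\delta=\frac{C\sqrt s}{z_t(F)} .$$
Therefore $\mu_t[|\Delta_\Lambda|]\le\int_0^\infty\min(1,\delta/\eta^2)\,d\eta=2\sqrt\delta$. The optimality of the exponent is proved in the sixth example below.
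\end{pf}

\section{Examples}

The first three examples apply Theorem 1 to functionals outside the scope of (N). The last three show that our results are sharp.

\medskip\noindent I) \textbf{First example} (nearly equal local times at $k$ levels)

Let $k\ge2$ and $0=y_1<\dots<y_k$. Let $F$ be the indicator of
$$\{|Y^{y_{i+1}}-Y^{y_i}|\le1\text{ for }1\le i<k\}.$$
The weight $F(L_t)$ is not monotone in $t$. Condition (N) fails too: it would bound the value of $F$ on the constant function $l$ by the integrable function $\sum_j h_j(l)$, whereas this value is $1$.

The transition densities of BESQ(0) and BESQ(2), from $x$ to $x'$ in time $y$, are both equivalent to $(8\pi xy)^{-1/2}$ as $x\to\infty$, uniformly in $|x-x'|\le1$. This follows from their expression by Bessel functions \cite[Chapter XI]{RY}. Hence $P_{l,\pm}[F]$ is equivalent to a positive multiple of $l^{-(k-1)/2}$. By Corollary 1, the conditioned Brownian motion converges to $\W$ for $k=2,3$, and to the transient law $\W_\infty^F$ for $k\ge4$.

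\medskip\noindent II) \textbf{Second example} (a logarithmic potential)

Let $\nu$ be a finite positive measure with $\int\log(1+|y|)\,\nu(dy)<\infty$, and
$$F(Y)=\exp\Big(-\int\log(1+Y^y)\,\nu(dy)\Big).$$
This functional is bounded and regular. Since $P_{l,+}[Y^y]\le l+2|y|$, Jensen's inequality bounds $P_{l,+}[F]$ from below by a positive multiple of $(1+l)^{-\nu(\R)}$. So $I(F)>0$. If $\nu(\R)\le1$, then $I(F)=\infty$ and the limit is $\W$.

If $\nu(\R)>1$, choose $c$ such that $\alpha=\nu([-c,c])>1$. Restricting $\nu$ to $[-c,c]$ gives a local functional $F'\ge F$, and by (\ref{besq}),
$$P_{l,\pm}[F']\le(1+l/2)^{-\alpha}+Ce^{-\gamma l/c}.$$
By cases a) and c) of Theorem 1, the limit is $\W_\infty^F$.

\medskip\noindent III) \textbf{Third example} (mixtures and divergence)

Let $F(Y)=e^{-Y^0}+\psi(\int Y^y\,dy)$, where $\psi$ is bounded and decreases to $\psi(\infty)=0$. Then $F$ is regular, $I(F)=2$, and
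$$z_t(F)=2+\sqrt{2\pi t}\,\psi(t)+o(1).$$
If $\sqrt{2\pi t}\,\psi(t)\to\alpha<\infty$, the limit is $(2\W_\infty^F+\alpha\W)/(2+\alpha)$. If $\sqrt t\,\psi(t)$ oscillates, there is no limit. So, without locality, the condition $0<I(F)<\infty$ does not give convergence, even for a bounded, regular and decreasing $F$.

\medskip\noindent IV) \textbf{Fourth example} (exponential growth at an arbitrarily small rate)

For $c>0$, let $F(Y)=e^{-Y^0}+e^{Y^0/c}\,\one_{Y^c=Y^{-c}=0}$. This functional is local, $F\le2e^{Y^0/c}$, and $I(F)=2$. By Tanaka's formula, $(1-|X_t|/c)e^{L_t^0/c}$, stopped when $|X|$ reaches $c$, is a martingale. Hence
$$\W\Big[e^{L_t^0/c};\,\sup_{u\le t}|X_u|<c\Big]\ge1,$$
while $\W[e^{-L_t^0}]\to0$. It follows that $\W_t^F(\sup_{u\le t}|X_u|<c)\to1$. All the measures $\Q^G$ are carried by unbounded paths, so none of them is a limit point. Thus subexponential growth cannot be replaced by any fixed exponential rate in Theorem 1 or Corollary 1.

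\medskip\noindent V) \textbf{Fifth example} (a normalization which tends to zero arbitrarily slowly)

Let $\delta(t)>0$ tend to $0$. We construct an indicator $F$, with $z_t(F)\ge\delta(t)$ for large $t$, whose limit is not of the form $\Q^G$.

Let $G_n=\one_{Y^0\ge n,\,Y^1=0}$. Since $P_{l,+}(Y^1=0)=0$ and $P_{l,-}(Y^1=0)=e^{-l/2}$, we have $I(G_n)=2e^{-n/2}$. If $L_s^0<n$, a path contributing to $G_n$ must return to $0$ after time $s$, before it hits $1$. By (\ref{markov}), the density of $\W_\infty^{G_n}$ on $\F_s$ is therefore equal, on $\{L_s^0<n\}$, to
$$M_s=(1-(X_s)_+)\,e^{L_s^0/2}\,\one_{T_1>s}.$$
By Tanaka's formula, $M$ is a martingale of mean $1$. It defines the law $\Q$ of the diffusion on $(-\infty,1)$ with scale density $(1-x_+)^{-2}$. This diffusion is recurrent and never hits $1$, so $\Q$ is singular to both $\cW$ and $\W$. By Scheff\'e's lemma, $\|\W_\infty^{G_n}-\Q\|_s\to0$.

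By Theorem 1, there are $t_n$ increasing to infinity such that $z_t(G_n)\ge\delta(t)$ and $\|\W_t^{G_n}-\W_\infty^{G_n}\|_n\le1/n$ for $t\ge t_n$. Put $F=G_n$ when $\int Y^y\,dy\in[t_n,t_{n+1})$, and $F=0$ elsewhere. Then $\W_t^F\to\Q$.

\medskip\noindent VI) \textbf{Sixth example} (the exponent in Theorem 3)

For $u>0$, let $F_u=\frac12e^{-u^2Y^0}\big(1+\sin(u(Y^1-Y^0))\big)$. A BESQ($\delta$) process from $l$ has, at time $1$, the characteristic function $(1-2iu)^{-\delta/2}e^{iul/(1-2iu)}$. Hence
$$\chi_u:=I\big(e^{-u^2Y^0+iu(Y^1-Y^0)}\big)=\frac{2-2iu}{u^2(3-2iu)},\qquad2I(F_u)=\frac2{u^2}+\operatorname{Im}\chi_u .$$
Put $V=L_1^1-L_1^0$. For $x<0$ we have $\cW^{(x)}(T_0=\infty)=I(Y^{|x|}=0)=2|x|$. By (\ref{markov}), on $\{X_1<0\}$ the density of $\W_\infty^{F_u}$ on $\F_1$ equals
$$e^{-u^2L_1^0}\;\frac{2u^{-2}+2|X_1|+\operatorname{Im}\big(e^{iuV}(\chi_u+2|X_1|)\big)}{2u^{-2}+\operatorname{Im}\chi_u}.$$
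For each path, this is $1+uV/3+O(u^2)$ as $u\to0$. Since $I(F_u)\sim u^{-2}$, Theorem 1 and Fatou's lemma give
$$\liminf_{u\to0}\,\lim_{t\to\infty}z_t(F_u)^{1/2}\,\|\W_t^{F_u}-\W\|_1\ge\tfrac13\,\W[\,|V|;\,X_1<0]>0 .$$
So the bound of Theorem 3 is attained, up to a constant, for arbitrarily large values of $z_t(F)$.

\medskip\noindent\textbf{Remark 7.1 : } The fifth example shows that a functional which is not tempered may still have a limit, of a different kind. We give no convergence criterion for such functionals. In particular, we make no claim about Edwards' model or the weight $\phi(\sup_yL_t^y)$, which are discussed at the end of \cite{N}.

\end{document}
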